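\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\run}{\mathcal X}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\gs}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Fermionic Virasoro characters via a quantum torus]
{Welsh's fermionic expressions for Virasoro characters\\ via a quantum torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Welsh's fermionic expressions for all minimal
model Virasoro characters $\chi^{p,p'}_{r,s}$, including their constant
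terms and their recursive extra term. Each fundamental fermionic form is
shown to be the value of a linear functional on an explicit product in a
quantum torus. A two-term interpolation formula then sums these products
over the Takahashi trees. No lattice paths are used, and the only result
quoted is the $q$-Pfaff--Saalsch\"utz sum.
\end{abstract}

\maketitle

\section{Prologue}

\subsection{Introduction}

Let $1<p<p'$ be coprime. The irreducible Virasoro modules of the minimal
model $\mathcal M^{p,p'}$ are labelled by $1\le r<p$ and $1\le s<p'$, and
their normalised characters are \cite{RC}
\begin{equation}\label{boson}
\chi^{p,p'}_{r,s}=\frac1{(q)_\infty}\sum_{k\in\Z}
\bigl(q^{k^2pp'+k(p'r-ps)}-q^{(kp+r)(kp'+s)}\bigr).
\end{equation}
Here $(a)_k=\prod_{i=0}^{k-1}(1-aq^i)$. We take \eqref{boson} as the
definition. A \emph{fermionic} expression writes this alternating series as
a manifestly positive one. The prototype is the Rogers--Ramanujan sum
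$\chi^{2,5}_{1,2}=\sum_{k\ge0}q^{k^2}/(q)_k$.

Kedem, Klassen, McCoy and Melzer \cite{KKMM} conjectured such expressions
for several families of models. Berkovich and McCoy \cite{BM} stated them
for all $p,p'$ and special $r,s$, in terms of the continued fraction of
$p'/p$. Berkovich, McCoy and Schilling \cite{BMS} proved and extended these
by recurrences, and proofs by transformations of lattice paths were
developed in \cite{FLPW,FW}. Welsh \cite{W} finally obtained an expression
for every character, as a sum over the leaves of two trees. His proof takes
eight sections and four appendices. It follows paths, constrained to visit
certain heights in a certain order, through a sequence of bijections,
extensions and truncations. It then changes the weight function, takes a
limit, and converts one of the trees into a tree of another kind. We know of
no other proof that covers all $r$ and $s$.

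Here we prove Welsh's theorem by a calculation with two $q$-commuting
variables. The same lemma sums both trees, and the cases $p'>2p$ and $p'<2p$
are never separated.

Several ideas are borrowed. Lemma~\ref{burge} is the Burge transform
\cite{Bu}, which was iterated along continued fractions in \cite{FLW,Wa}.
The closest precedent is the work of Foda, Lee and Welsh \cite{FLW}, who
obtained $\chi^{p,p'}_{r,s}$ in this way when $s/r$ is a truncation of the
continued fraction of $p'/p$. Our seed \eqref{seed} is a form of their root
identity. Extended Gaussian polynomials were used in \cite{BMS}; here they
remove the exceptional cases \cite{SW} of the Burge transform.
Lemma~\ref{contig} plays the role that the Bailey lattice \cite{AAB} plays
for Bailey pairs. Factorising a fermionic generating series in $q$-commuting
variables, and evaluating it by normal ordering, is an idea of Di Francesco
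and Kedem \cite{DFK}. Section~\ref{SumSec} is an algebraic counterpart of
the decomposition of paths in \cite[\S8]{W}. The new step is
Theorem~\ref{core}, which evaluates each of Welsh's forms by a product.

\subsection{Structure of this paper}

The rest of this section states the theorem. Section~\ref{TorusSec} sets up
the algebra, Section~\ref{CoreSec} evaluates one fundamental fermionic form,
and Section~\ref{SumSec} adds up the forms. An example is given in the
appendix.

\subsection{Continued fractions and Takahashi vectors}

Let $p'/p$ have continued fraction $[c_0,\dots,c_n]$ with $c_n\ge2$. Since
$p>1$, we have $n\ge1$. Put $t_k=c_0+\dots+c_{k-1}-1$ for $0\le k\le n+1$,
and $t=t_{n+1}-1$. Define vectors in $\Z^2$ by $Y_{-1}=(0,1)$, $Y_0=(1,0)$
and $Y_{k+1}=c_kY_k+Y_{k-1}$. An index $j$ lies in \emph{zone} $k$ if
$t_k<j\le t_{k+1}$, and we then set
\[
K_j=(\kappa_j,\tilde\kappa_j)=Y_{k-1}+(j-t_k)Y_k,\qquad D_j=Y_k,\qquad
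S_j=K_j-D_j,\qquad \epsilon_j=(-1)^k.
\]
The numbers $1=\kappa_0<\kappa_1<\cdots$ are the Takahashi lengths, and
$1=\tilde\kappa_{t_1+1}<\tilde\kappa_{t_1+2}<\cdots$ are the truncated
Takahashi lengths. We write $P=K_{t+1}=(p',p)$. We have $S_0=(0,1)$,
$D_0=(1,0)$ and, for $0\le j\le t$,
\begin{equation}\label{step}
(S_{j+1},D_{j+1})=
\begin{cases}(D_j,K_j)&\text{if }j\in\{t_1,\dots,t_n\},\\
(K_j,D_j)&\text{otherwise.}\end{cases}
\end{equation}
Hence $\det(D_j,S_j)=\epsilon_j$ and $K_{j+1}-K_j=D_j$. Also, each of $S_j$
and $D_j$ is either a unit vector or one of $K_0,\dots,K_{j-1}$.

Define points $\Xi_\ell=(\xi_\ell,\tilde\xi_\ell)$ by $\Xi_0=0$,
$\Xi_{2c_n-1}=P$ and
\[
\Xi_{2k-1}=kY_n,\qquad \Xi_{2k}=kY_n+Y_{n-1}\qquad(1\le k<c_n).
\]
Apart from $0$ and $P$, these are the points $K_\sigma$ and $P-K_\sigma$
with $t_n\le\sigma<t$, each occurring once. Their gaps satisfy
\begin{equation}\label{gaps}
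\Xi_{\ell+1}-\Xi_\ell\in\{Y_n,\,Y_{n-1},\,Y_n-Y_{n-1}\}
=\{K_{t_n},D_{t_n},S_{t_n}\}.
\end{equation}

\subsection{The trees}\label{TreeSec}

Let $\Delta=\pm1$ and $0<e<\kappa_\tau$. A \emph{branch of type}
$(\tau,\Delta,e)$ is a sequence of triples, defined recursively.
\begin{enumerate}
\item[(i)] If $e=\kappa_\sigma$, the only branch is the single triple
$(\tau,\sigma,\Delta)$.
\item[(ii)] Otherwise $\kappa_i<e<\kappa_{i+1}$ for some $i<\tau$. Then
$K_{i+1}-K_i$ is not a unit vector, so it equals $K_{\tau'}$ with $\tau'<i$.
A branch is either $(\tau,i+1,\Delta)$ followed by a branch of type
$(\tau',\Delta,e-\kappa_i)$, or $(\tau,i,\Delta)$ followed by a branch of
type $(\tau',-\Delta,\kappa_{i+1}-e)$.
\end{enumerate}

A \emph{run for $s$} consists of a \emph{root} and a branch. If
$s=\xi_\ell$, there is one run, with root $\Xi_\ell$ and empty branch. (When
two values of $\ell$ qualify, either may be chosen.) Otherwise
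$\xi_\ell<s<\xi_{\ell+1}$ for some $\ell$, and \eqref{gaps} gives
$\Xi_{\ell+1}-\Xi_\ell=K_\tau$ with $\tau\le t_n$. The runs are then
\begin{equation}\label{runs}
\begin{aligned}
&\text{root }\Xi_{\ell+1}\text{ with a branch of type }
  (\tau,-1,s-\xi_\ell),\\
&\text{root }\Xi_\ell\text{ with a branch of type }
  (\tau,+1,\xi_{\ell+1}-s),
\end{aligned}
\end{equation}
except that those with root $0$ or $P$ are discarded. The \emph{runs for
$r$} are defined in the same way from second coordinates, that is, from the
$\tilde\xi_\ell$ and the $\tilde\kappa_j$ with $j>t_1$. The triples
$(\tau_i,\sigma_i,\Delta_i)$ of a run satisfy
$t_n\ge\tau_1\ge\sigma_1>\tau_2\ge\sigma_2>\cdots$.

Let $\be_0,\dots,\be_t$ be the standard basis of $\Z^{t+1}$, let
$\be_{t+1}=0$, and put
\[
\bu_{\sigma,\tau}=\be_\sigma-\be_\tau-\sum_{k:\,\sigma\le t_k<\tau}\be_{t_k}.
\]
A run determines a pair of vectors
\[
(\bu,\bd)=\sum_i(\bu_{\sigma_i,\tau_i},\,\Delta_i\bu_{\sigma_i,\tau_i})+
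\begin{cases}
(\bu_{\sigma,t+1},\,-\bu_{\sigma,t+1})&\text{for root }K_\sigma,\\
(\bu_{\sigma,t+1}+\be_t,\ \bu_{\sigma,t+1}-\be_t)&\text{for root }P-K_\sigma,
\end{cases}
\]
where $t_n\le\sigma<t$. Since $\bu_{t_n,t+1}=0$, the root contributes only
to the components $j>t_n$, and the branch only to those with $j\le t_n$.
For a run for $r$, all components with $j\le t_1$ vanish.

\subsection{The fundamental fermionic forms}

Take runs $\run^L$ for $s$ and $\run^R$ for $r$, with vectors
$(\bu^L,\bd^L)$ and $(\bu^R,\bd^R)$. Put $u_j=u^L_j+u^R_j$. Let
$u^*_j=u^L_j$ if $\epsilon_j=-1$, and $u^*_j=u^R_j$ if $\epsilon_j=1$.
The \emph{$mn$-system} is
\begin{equation}\label{mn}
m_{j-1}=m_j+N_j+2n_j-u_j,\qquad
N_j=\begin{cases}m_{j+1}&\text{if }j\in\{t_1,\dots,t_n\},\\
m_j-m_{j+1}&\text{otherwise,}\end{cases}
\end{equation}
with $m_t=m_{t+1}=0$.

To define the constant $\gamma$, start from $\alpha_t=\beta_t=\gamma_t=0$.
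For $j=t,\dots,1$, put
\begin{equation}\label{gamma}
\begin{gathered}
\beta'=\beta_j+\delta^L_j-\delta^R_j,\qquad
\alpha_{j-1}=\alpha_j+\beta',\qquad
\gamma''=\gamma_j+2\alpha_j\delta^R_j-(\beta')^2,\\
(\beta_{j-1},\gamma_{j-1})=
\begin{cases}(\alpha_j,\,-\alpha_{j-1}^2-\gamma'')
 &\text{if }j-1\in\{t_1,\dots,t_n\},\\
(\beta',\gamma'')&\text{otherwise.}\end{cases}
\end{gathered}
\end{equation}
Then $\gamma=\gamma_0$.

For $m\in\Z$, let $\gs mk=(q^{m+1})_k/(q)_k$ if $k\ge0$, and $\gs mk=0$ if
$k<0$. For $m,k\ge0$ this is the Gaussian polynomial
$(q)_{m+k}/((q)_m(q)_k)$. The \emph{fundamental fermionic form} is
\begin{equation}\label{F}
F(\run^L,\run^R)=\sum
\frac{q^{\frac14\sum_{j=0}^{t-1}N_j^2
 -\frac12\sum_{j=t_1+1}^{t-1}u^*_jm_j+\frac14\gamma}}
{(q)_{n_1}\cdots(q)_{n_{t_1}}(q)_{m_{t_1+1}}}
\prod_{j=t_1+2}^{t-1}\gs{m_j}{n_j}.
\end{equation}
The sum is over those non-negative integers
$n_1,\dots,n_{t_1},m_{t_1+1},\dots,m_{t-1}$ for which the numbers
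$n_{t_1+2},\dots,n_t$ given by \eqref{mn} are non-negative integers. The
$N_j$ with $j\ge t_1$ are as in \eqref{mn}, and
\begin{equation}\label{lowN}
N_j=m_{t_1+1}+\sum_{i=j+1}^{t_1}(2n_i-u_i)\qquad(0\le j<t_1).
\end{equation}

\subsection{The character expressions}

\begin{theorem}[Welsh]\label{main}
Let $1\le r<p$ and $1\le s<p'$. Then
\[
\chi^{p,p'}_{r,s}=\sum_{\run^L,\run^R}F(\run^L,\run^R)+
\begin{cases}
\chi^{\hat p,\hat p'}_{\hat r,\hat s}&
 \text{if $\xi_\ell<s<\xi_{\ell+1}$ and
 $\tilde\xi_\ell<r<\tilde\xi_{\ell+1}$ for some $\ell$,}\\
0&\text{otherwise,}
\end{cases}
\]
where $\run^L$ and $\run^R$ range over the runs for $s$ and for $r$,
$(\hat p',\hat p)=\Xi_{\ell+1}-\Xi_\ell$, and
$(\hat s,\hat r)=(s,r)-\Xi_\ell$.
\end{theorem}

\begin{note}
This is the formula of \cite[\S1.4]{W}, by the following dictionary. Our
runs are the leaves of his Takahashi tree for $s$ and his truncated tree for
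$r$. The branches of type $(\tau,\Delta,e)$ descend from a node of value
$s+\Delta e$ (or $r+\Delta e$). He records the roots $K_\sigma$ and
$P-K_\sigma$ as initial triples $(t+1,\sigma,-1)$ and $(t+1,\sigma,+1)$.
When $\ell\in\{0,2c_n-2\}$ in \eqref{runs}, he merges the first two triples
$(t+1,t_n,\Delta)$, $(t_n,\sigma,\Delta)$ into $(t+1,\sigma,\Delta)$, which
does not change $(\bu,\bd)$. His vectors $\bu$ and $\boldsymbol\Delta$ are
our $\bu$ and $\bd$ without the zeroth components, which do not enter
\eqref{F}. His two quadratic terms are
$\tilde{\boldsymbol n}^T\boldsymbol B\tilde{\boldsymbol n}
=\frac14\sum_{j<t_1}N_j^2$ and
$\boldsymbol m^T\overline{\boldsymbol C}\boldsymbol m=\sum_{j\ge t_1}N_j^2$.
His parity condition says that $n_{t_1+2},\dots,n_t$ are integers. His
Gaussian polynomials vanish when some $n_j<0$ with $j<t$, while
$n_t=\frac12(m_{t-1}+u_t)$ is never negative.
\end{note}

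\section{The quantum torus}\label{TorusSec}

\subsection{Outline of proof}

We build the sum \eqref{F} one index at a time, from $j=t$ downwards, as a
series in two $q$-commuting variables. At each stage this series is the
image of a simple product under an operator $\B$. Summing over $n_j$ changes
only the basis with respect to which $\B$ is formed (Lemma~\ref{burge}). The
shifts $u^L_j$ and $u^R_j$ multiply the product on the left and on the right
(Lemma~\ref{contig}). The two trees thus end up on opposite sides of a
central factor, and can be summed separately.

\subsection{Series and their evaluation}

Put $\theta=q^{1/4}$. Symbols $X^z$, for $z\in\Z^2$, are multiplied by the
rule
\[
X^zX^{z'}=\theta^{\det(z,z')}X^{z+z'}.
\]
A \emph{monomial} is an element $\theta^kX^z$, and $z$ is its
\emph{exponent}. We write $x=X^{(1,0)}$, $y=X^{(0,1)}$ and
\[
U_z=X^{-z}-X^z .
\]
For a basis $v,w$ of $\Z^2$, let $\A_{v,w}$ be the ring of series
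$\sum f_zX^z$, with $f_z\in\Z[\theta^{\pm1}]$, that are supported in a
translate of the cone $\Z_{\ge0}v+\Z_{\ge0}w$. If $z\ne0$ lies in this cone,
then $U_z$ has inverse $\sum_{k\ge0}X^{(2k+1)z}$.

Let $\R\subset\A_{(1,0),(0,1)}$ be the subring generated by the monomials
and by the $U_z^{-1}$ with $z\in\Z_{>0}^2$. Define
$\Phi:\R\to\Z((\theta))$ termwise by $\Phi(X^{(a,b)})=\theta^{ab}$. Then
\begin{equation}\label{Phi}
\Phi\bigl(X^{(a_1,b_1)}\cdots X^{(a_k,b_k)}\bigr)
=\theta^{\sum_ia_ib_i+2\sum_{i<j}a_ib_j}.
\end{equation}
When a product of generators is expanded, the power of $\theta$ in
\eqref{Phi} is quadratic in the summation indices, with positive quadratic
coefficients. So $\Phi$ converges $\theta$-adically. Also, by \eqref{Phi},
\begin{equation}\label{inv}
\Phi(yf)=\Phi(f)=\Phi(fx)\qquad(f\in\R).
\end{equation}

\subsection{The Burge operator}

Put $[m,k]=q^{-mk/2}\gs mk$. This is symmetric when $m,k\ge0$. For
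\emph{all} integers $m,k$ it satisfies the $q$-Pascal rules
\begin{equation}\label{pascal}
[m,k]=q^{\mp k/2}[m-1,k]+q^{\pm m/2}[m,k-1].
\end{equation}
Define linear operators on $\A_{v,w}$, termwise, by
\begin{align*}
\B_{v,w}X^{av+bw}&=\sum_{i,j\ge0}[a+i,j]\,[b+j,i]\,X^{(a+2i)v+(b+2j)w},\\
T_{v,w}X^{av+bw}&=\sum_{k\ge0}[b,k]\,X^{(a+2k)v+bw}.
\end{align*}
Note that $\B_{v,w}=\B_{w,v}$.

\begin{lemma}\label{burge}
$T_{v,w}\B_{v+w,w}=\B_{v,w}$ on $\A_{v+w,w}$.
\end{lemma}

\begin{proof}
Apply both sides to $X^z$, where $z=a(v+w)+bw$, and compare the coefficients
of $X^{z+2kv+2jw}$. After a common power of $q$ is cancelled, the claim is
\[
\sum_{i\ge0}q^{i(i+a)}\gs{a+i}{j-i}\gs{b+j-i}{i}\gs{a+b+2j}{k-i}
=\gs{a+k}{j}\gs{a+b+j}{k}.
\]
Both sides are polynomials in $q^a$ and $q^b$, which we may therefore treat
as indeterminates. Division by the term $i=0$ turns the claim into the
$q$-Pfaff--Saalsch\"utz sum \cite[(II.12)]{GR},
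\[
\sum_{i=0}^k\frac{(\mathsf a)_i(\mathsf b)_i(q^{-k})_i\,q^i}
{(q)_i(\mathsf c)_i(\mathsf{ab}q^{1-k}/\mathsf c)_i}
=\frac{(\mathsf c/\mathsf a)_k(\mathsf c/\mathsf b)_k}
{(\mathsf c)_k(\mathsf c/\mathsf{ab})_k},
\]
with $\mathsf a=q^{-j}$, $\mathsf b=q^{-b-j}$ and $\mathsf c=q^{a+1}$.
\end{proof}

\begin{lemma}\label{contig}
Let $\B=\B_{v,w}$, $f\in\A_{v,w}$ and $z,z'\in\{v,w,v+w\}$. Then
\begin{gather}
\B(U_zU_{z'}^{-1}f)=X^{-z}X^{z'}\B(f),\qquad
\B(fU_{z'}^{-1}U_z)=\B(f)X^{z'}X^{-z},\label{shift}\\
\B(U_v)=X^{-v}.\label{fold}
\end{gather}
\end{lemma}

\begin{proof}
The first identity says that $X^z\B(U_zf)$ is the same for the three values
of $z$, for every $f$. By linearity and the symmetry in $v,w$, it suffices
to compare $z=w$ with $z=v+w$ when $f=X^{av+bw}$. Put
$\eta=q^{-\det(v,w)/2}$, $m=a+i$ and $m'=b+j$. The coefficients of
$X^{(a+2i)v+(b+2j)w}$ in the two cases are
\begin{gather*}
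\eta^i[m,j][m'-1,i]-\eta^m[m,j-1][m',i],\\
\eta^{i-j}[m-1,j][m'-1,i]-\eta^{m-m'}[m,j-1][m',i-1].
\end{gather*}
The first becomes the second on substituting, from \eqref{pascal},
\[
[m,j]=\eta^{-j}[m-1,j]+\eta^m[m,j-1],\qquad
[m',i]=\eta^i[m'-1,i]+\eta^{-m'}[m',i-1].
\]
Reversing all products replaces $\eta$ by $\eta^{-1}$, and gives the second
identity.

The coefficient of $X^{(2i-1)v+2jw}$ in $\B(U_v)$ is
$[i-1,j][j,i]-[i,j][j,i-1]$. For $i\ge1$ this vanishes by symmetry. For
$i=0$ it is $[-1,j]$, which is $1$ if $j=0$ and $0$ otherwise.
\end{proof}

\subsection{The bosonic kernel}

Put $W=X^P$. For $A,B\in\Z^2$, define
\begin{equation}\label{Gdef}
\begin{aligned}
G^+(A,B)&=U_AU_P^{-1}(W^{-1}X^B-WX^{-B})
 &&=\theta^{-\det(P,B)}\,U_AU_P^{-1}U_{P-B},\\
G^-(A,B)&=(X^AW^{-1}-X^{-A}W)U_P^{-1}U_B
 &&=\theta^{-\det(A,P)}\,U_{P-A}U_P^{-1}U_B.
\end{aligned}
\end{equation}
Expanding, and using $(W^{-1}-W)U_P^{-1}=1$, we find
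\begin{equation}\label{jump}
G^+(A,B)-G^-(A,B)=X^{-A}X^B-X^AX^{-B}=\theta^{-\det(A,B)}U_{A-B}.
\end{equation}
So for $A,B$ in an ordered set of points we may define a \emph{kernel},
equal to $G^+(A,B)$ if $A\preceq B$ and to $G^-(A,B)$ if $A\succeq B$. Let
$G$ be the kernel of $\Xi_0\prec\Xi_1\prec\dots\prec\Xi_{2c_n-1}$. It
vanishes if $A$ or $B$ lies in $\{0,P\}$, because $U_0=0$.

\begin{lemma}\label{chi}
For any $P=(p',p)\in\Z_{>0}^2$,
\[
(q)_\infty\,\chi^{p,p'}_{r,s}
=\Phi\bigl(G^\pm((s,0),(0,r))\bigr)\big/\Phi(x^{-s}y^r).
\]
\end{lemma}

\begin{proof}
By \eqref{Phi}, $\Phi(x^aW^{2k}y^b)=q^{k^2pp'+k(pa+p'b)+ab/2}$. This is
unchanged when $a,k,b$ are all negated. Hence the two signs give the same
value, by \eqref{jump}. Moreover
\[
G^+((s,0),(0,r))=(x^{-s}-x^s)
\Bigl(\sum_{k\ge0}W^{2k}y^r-\sum_{k\ge1}W^{2k}y^{-r}\Bigr)
\]
has value $\sum_{k\in\Z}\Phi((x^{-s}-x^s)W^{2k}y^r)$. Division by
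$\Phi(x^{-s}y^r)=q^{-rs/2}$ gives the sum in \eqref{boson}.
\end{proof}

\section{Evaluating a fundamental fermionic form}\label{CoreSec}

\subsection{The core result}

Fix runs $\run^L$ and $\run^R$, with roots $A$ and $B$. From the branch of
$\run^L$ form the products
\[
H=\prod_{i=\dots,2,1}U_{K_{\sigma_i}}U_{K_{\tau_i}}^{-1},\qquad
h=\prod_{i=\dots,2,1}X^{\Delta_iK_{\sigma_i}}X^{-\Delta_iK_{\tau_i}},
\]
and from the branch of $\run^R$ form
\[
H'=\prod_{i=1,2,\dots}U_{K_{\tau_i}}^{-1}U_{K_{\sigma_i}},\qquad
h'=\prod_{i=1,2,\dots}X^{\Delta_iK_{\tau_i}}X^{-\Delta_iK_{\sigma_i}}.
\]
The factors are written from left to right in the order indicated.

\begin{theorem}\label{core}
$\displaystyle
(q)_\infty F(\run^L,\run^R)
=\frac{\Phi\bigl(H\,G(A,B)\,H'\bigr)}{\Phi\bigl(h\,X^{-A}X^B\,h'\bigr)}$.
\end{theorem}

The proof occupies this section. Write $\A_j$, $\B_j$ and $T_j$ for the ring
and the operators attached to $(v,w)=(S_j,D_j)$. Let $C_j$ be the
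corresponding cone, and put $\deg_j(aS_j+bD_j)=a+b$. By \eqref{step} and
Lemma~\ref{burge},
\begin{equation}\label{TB}
C_{j+1}\subset C_j,\qquad T_j\B_{j+1}=\B_j\ \text{ on }\A_{j+1}.
\end{equation}
Define series $Z_j$ and monomials $g_j$ by $Z_{t+1}=g_{t+1}=1$ and, for
$j=t,\dots,0$,
\begin{align}
Z_j&=\pi_j\Bigl((X^{-K_j}X^{D_j})^{u^L_j}\;T_j(Z_{j+1})\;
 (X^{D_j}X^{-K_j})^{u^R_j}\Bigr),\label{Z}\\
g_j&=\theta^{\epsilon_j(u^L_j-u^R_j)}
 X^{\delta^L_jS_j}\,g_{j+1}\,X^{-\delta^R_jS_j},\label{g}
\end{align}
where $\pi_j$ deletes the terms with $\deg_j<0$. The series $Z_0$ will yield
the sum in \eqref{F}, and $g_0$ will yield $\gamma$. For $\Delta=\pm1$ we
have
\begin{equation}\label{KD}
X^{\Delta K_j}X^{-\Delta D_j}=\theta^{\epsilon_j}X^{\Delta S_j},\qquad
X^{\Delta D_j}X^{-\Delta K_j}=\theta^{-\epsilon_j}X^{-\Delta S_j}.
\end{equation}
So \eqref{g} can be read as follows. Each summand $\pm(\be_j,\Delta\be_j)$
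of $(\bu^L,\bd^L)$ multiplies $g_{j+1}$ on the left by
$(X^{\Delta K_j}X^{-\Delta D_j})^{\pm1}$. Each such summand of
$(\bu^R,\bd^R)$ multiplies it on the right by
$(X^{\Delta D_j}X^{-\Delta K_j})^{\pm1}$.

\subsection{The last zone}

\begin{lemma}\label{last}
There is a power $\lambda$ of $\theta$ such that
\[
Z_{t_n+1}=\lambda\,\B_{t_n+1}G(A,B),\qquad g_{t_n+1}=\lambda X^{-A}X^B.
\]
\end{lemma}

\begin{proof}
Put $D=Y_n$. For $t_n<j\le t$ we have $D_j=D$ and $S_{j+1}=K_j=S_j+D$. Let
$G_j$ be the kernel of the chain
\[
\Omega_j:\quad D\prec D+S_j\prec2D\prec2D+S_j\prec\dots\prec
(t+1-j)D\prec(t+1-j)D+S_j,
\]
and let $G_{t+1}$ be that of $\Omega_{t+1}=\{D\}$. The chain $\Omega_j$
begins with $D,K_j$ and ends with $P-K_j,P-D$. It contains $\Omega_{j+1}$.
The two orders on $\Omega_{j+1}$ differ only on the pairs $kD+S_{j+1}$,
$(k+1)D$, whose difference is $S_j$. The chain $\Omega_{t_n+1}$ is
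$\Xi_1\prec\dots\prec\Xi_{2c_n-2}$.

Start a point at $A_{t+1}=D$. Let $A_j=A_{j+1}$ if $u^L_j=0$. If $u^L_j=1$,
let the point move
\[
\text{from }D\text{ to }K_j\quad\text{if }\delta^L_j=-1,\qquad
\text{from }P-D\text{ to }P-K_j\quad\text{if }\delta^L_j=+1.
\]
Since $K_t=P-D$, the definition of $(\bu^L,\bd^L)$ shows that these moves
can be made, and that $A_{t_n+1}=A$. Define $B_j$ likewise from $\run^R$. We
prove by downward induction that, for some power $\lambda_j$ of $\theta$,
\begin{equation}\label{hyp}
Z_j=\lambda_j\B_jG_j(A_j,B_j),\qquad g_j=\lambda_jX^{-A_j}X^{B_j}.
\end{equation}
For $j=t+1$ the basis is $P-D,D$, with sum $P$, and Lemma~\ref{contig} gives
\begin{equation}\label{seed}
\B_{t+1}G^+(D,D)=X^{-D}W\cdot W^{-1}X^D=1,
\end{equation}
as required.

Now let $j\le t$, and write $\doteq$ for equality modulo terms with
$\deg_j<0$. This relation is preserved by multiplication by $X^{-S_j}$ on
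either side. By \eqref{jump} and \eqref{fold},
\begin{equation}\label{swap}
\B_jG^+(A',B')\doteq\B_jG^-(A',B')\qquad\text{whenever }A'-B'=\pm S_j.
\end{equation}
Thus \eqref{TB}, the induction hypothesis and the comparison of the two
orders give
\[
T_jZ_{j+1}\doteq\lambda_{j+1}\B_jG_j(A_{j+1},B_{j+1}).
\]

Suppose that $u^L_j=1$, and put $B'=B_{j+1}$. By \eqref{shift}, the left
factor in \eqref{Z} multiplies the argument of $\B_j$ by $U_{K_j}U_D^{-1}$.
As $A_{j+1}$ is an end of $\Omega_j$, that argument is $G^+(D,B')$ or
$G^-(P-D,B')$. With $\mu=\theta^{\det(P,S_j)}$, we have
\begin{align*}
U_{K_j}U_D^{-1}G^+(D,B')&=G^+(K_j,B'),&
 X^{-K_j}X^D\cdot X^{-D}&=X^{-K_j},\\
U_{K_j}U_D^{-1}G^-(P-D,B')&=\mu G^-(P-K_j,B'),&
 X^{K_j}X^{-D}\cdot X^{D-P}&=\mu X^{K_j-P}.
\end{align*}
So $A_{j+1}$ is replaced by $A_j$ in both halves of \eqref{hyp}, with the
same scalar. The resulting $G^\pm(A_j,B')$ is $G_j(A_j,B')$ unless $B'$ is
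the end just vacated, and in that case \eqref{swap} applies. If $u^R_j=1$,
we next move $B_{j+1}$ in the same way, starting from $G^-(A_j,D)$ or
$G^+(A_j,P-D)$; the scalars are $1$ and $\mu^{-1}$.

We have now proved \eqref{hyp} with $\doteq$ in its first half. By
\eqref{Gdef}, $G^\pm(A_j,B_j)$ is supported in $\pm(B_j-A_j)+C_j$. Since
$\deg_j$ is weakly increasing along $\Omega_j$, the series
$\B_jG_j(A_j,B_j)$ has no term of negative degree. Nor has $Z_j$, so
\eqref{hyp} holds exactly.
\end{proof}

\subsection{The remaining zones}

\begin{lemma}\label{rest}
With the same $\lambda$,
\[
Z_0=\lambda\,\B_0\bigl(H\,G(A,B)\,H'\bigr),\qquad
g_0=\lambda\,hX^{-A}X^Bh'.
\]
Moreover, $H\,G(A,B)\,H'$ is supported in $C_0=\Z_{\ge0}^2$.
\end{lemma}

\begin{proof}
Put $H_{t_n+1}=H'_{t_n+1}=1$ and, for $j\le t_n$,
\[
H_j=(U_{K_j}U_{D_j}^{-1})^{u^L_j}H_{j+1},\qquad
H'_j=H'_{j+1}(U_{D_j}^{-1}U_{K_j})^{u^R_j}.
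\]
Recall that $D_{j+1}=K_j$ if $j\in\{t_1,\dots,t_n\}$, and that $D_{j+1}=D_j$
otherwise. Hence the factors of $H_j$ that come from one summand
$\bu_{\sigma,\tau}$ telescope to
\[
1\quad(j>\tau),\qquad U_{D_j}U_{K_\tau}^{-1}\quad(\sigma<j\le\tau),\qquad
U_{K_\sigma}U_{K_\tau}^{-1}\quad(j\le\sigma).
\]
The same holds for $H'_j$, in reverse order. So $H_0=H$ and $H'_0=H'$. The
same telescoping, with $U_z$ replaced by $X^{\Delta z}$ on the left and by
$X^{-\Delta z}$ on the right, gives the formula for $g_0$.

Each displayed product is supported in $C_j$, since
$K_\tau-D_j=S_j+D_j+\dots+D_{\tau-1}$ and
$K_\tau-K_\sigma=D_\sigma+\dots+D_{\tau-1}$ lie in $C_j$ in the respective
cases. The series $G(A,B)$ is supported in $C_{t_n}$, since its lowest
exponent $\pm(B-A)$ is a sum of the gaps \eqref{gaps}. Thus
$H_jG(A,B)H'_j$ and its image under $\B_j$ are supported in $C_j$ for all
$j\le t_n$. Now \eqref{TB} and \eqref{shift} give
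$Z_j=\lambda\B_j(H_jG(A,B)H'_j)$ by downward induction, because $\pi_j$ has
nothing to delete.
\end{proof}

\subsection{The constant and the limit}

Put $\nu=\sum_{j=0}^t\epsilon_j(u^L_j-u^R_j)$.

\begin{lemma}\label{const}
$\Phi(g_0)=\theta^{\nu-\gamma}$.
\end{lemma}

\begin{proof}
Omit the scalar prefactors in \eqref{g}, whose product is $\theta^\nu$. We
claim that then
\[
g_{j+1}=\theta^{-\epsilon_j(\gamma_j+\alpha_j\beta_j)}
X^{\beta_jS_j+\alpha_jD_j}\qquad(0\le j\le t).
\]
This holds for $j=t$. If it holds for some $j\ge1$, then in the notation of
\eqref{gamma} we get $g_j=\theta^{-\epsilon_jE}X^{\beta'S_j+\alpha_jD_j}$,
where
\[
E=\gamma_j+\alpha_j(\beta_j+\delta^L_j+\delta^R_j)
=\gamma''+\alpha_{j-1}\beta'.
\]
By \eqref{step}, the exponent of $g_j$ is
$\beta_{j-1}S_{j-1}+\alpha_{j-1}D_{j-1}$. In both cases of \eqref{gamma},
$\epsilon_jE=\epsilon_{j-1}(\gamma_{j-1}+\alpha_{j-1}\beta_{j-1})$. This
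proves the claim. The case $j=0$ gives $\Phi(g_1)=\theta^{-\gamma}$. Finally
$g_0=y^{\delta^L_0}g_1$, and \eqref{inv} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
Put $f=H\,G(A,B)\,H'$. All exponents of $f$ and of $Z_0$ are congruent
modulo $2\Z^2$ to the exponent of $g_0$. For $(a,b)\in\Z_{\ge0}^2$ in this
class, let $Z(a,b)$ be $\theta^{ab}$ times the coefficient of $X^{(a,b)}$ in
$Z_0$. We find the $\theta$-adic limit of $Z(a,b)$, as $a,b\to\infty$, in
two ways.

First, Lemma~\ref{rest} and the definition of $\B_0$ give
\begin{equation}\label{boslim}
Z(a,b)=\lambda\sum_{a',b'\ge0}f_{(a',b')}\theta^{a'b'}
\gs{\tfrac{a+a'}2}{\tfrac{b-b'}2}\gs{\tfrac{b+b'}2}{\tfrac{a-a'}2}
\ \longrightarrow\ \frac{\lambda\,\Phi(f)}{(q)_\infty^2}.
\end{equation}

Second, expand \eqref{Z} directly, and call the summation index of $T_j$
$n_j$. A term of $Z_j$ has exponent $v_j=\sum_{i\ge j}(2n_i-u_i)S_i$. Put
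$m_j=\deg_{j+1}v_{j+1}$, so that the deletions impose exactly the conditions
$m_j\ge0$. By \eqref{step}, $m_j$ is also the coefficient of $D_j$ in
$v_{j+1}$, and hence in $v_j$, with respect to the basis $S_j,D_j$. With
$N_j$ as in \eqref{mn}, it follows that
\[
v_{j+1}=N_jK_j+(m_j-N_j)D_j,\qquad v_j=(N_j+2n_j-u_j)S_j+m_jD_j.
\]
Thus \eqref{mn} holds for $1\le j\le t$, and it implies \eqref{lowN}. The
product of the two displayed coefficients of $v_j$ exceeds that for
$v_{j+1}$ by $N_j^2+(2n_j-u_j)m_j$. If $v_0=(a,b)$, then these differences
add up to $ab$. By \eqref{KD}, step $j$ of \eqref{Z} contributes the weight
$[m_j,n_j]\,\theta^{\epsilon_j(m_j+1)(u^L_j-u^R_j)}$. Since
$\epsilon_j(u^L_j-u^R_j)-u_j=-2u^*_j$, we obtain
\begin{equation}\label{fermfin}
Z(a,b)=\theta^\nu\sum\prod_{j=0}^t
\theta^{N_j^2-2u^*_jm_j}\gs{m_j}{n_j},
\end{equation}
summed over $n_0,\dots,n_t\ge0$ such that $v_0=(a,b)$ and all $m_j\ge0$.

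As $S_0=(0,1)$ and $S_{t_1+1}=(1,0)$, the condition $v_0=(a,b)$ just
determines $n_0$ and $n_{t_1+1}$ from the other $n_j$. These others are
equivalent to the summation variables of \eqref{F}. When they are fixed and
$a,b\to\infty$, the numbers $n_0$, $n_{t_1+1}$ and $m_0,\dots,m_{t_1}$ tend
to infinity. Therefore
\[
\prod_{j=0}^{t_1+1}\gs{m_j}{n_j}\longrightarrow
\frac1{(q)_\infty(q)_{n_1}\cdots(q)_{n_{t_1}}(q)_{m_{t_1+1}}}.
\]
The power of $\theta$ in \eqref{fermfin} does not depend on $(a,b)$, since
$u^*_j=u^R_j=0$ for $j\le t_1$. Its quadratic part is positive definite,
since the $N_j$ determine the summation variables. So the limit may be taken
termwise, and it equals $\theta^{\nu-\gamma}F(\run^L,\run^R)/(q)_\infty$.

Comparison with \eqref{boslim} gives
$(q)_\infty F(\run^L,\run^R)=\lambda\Phi(f)/\Phi(g_0)$, by
Lemma~\ref{const}. It remains to substitute $g_0$ from Lemma~\ref{rest}.
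\end{proof}

\section{Summing over the runs}\label{SumSec}

\subsection{One node}

Write $f\approx f'$ if $f-f'\in(y-1)\R$. This relation is preserved by right
multiplication, and it implies $\Phi(f)=\Phi(f')$. Let $g\mapsto\bar g$ be
the automorphism $\theta^kX^z\mapsto\theta^kX^{-z}$ of the group of
monomials. We have $X^{(a,b)}=\theta^{ab}y^bx^a\approx\theta^{ab}x^a$. So if
the exponents of monomials $g$ and $g'$ have the same first coordinate, then
$\rho g\approx g'$ for a unique power $\rho$ of $\theta$, and also
$\rho\bar g\approx\overline{g'}$. All the constants $\rho$ below are defined
in this way.

\begin{lemma}\label{node}
Let $A_1-A_0=K_\tau$, let $a_i$ be the first coordinate of $A_i$, and let
$a\in\Z$. Put $(\Delta_0,e_0)=(+1,a_1-a)$ and $(\Delta_1,e_1)=(-1,a-a_0)$.
Define $\rho_i$ by
$\rho_ix^{\Delta_ie_i}X^{-\Delta_iK_\tau}X^{-A_i}\approx x^{-a}$. Then, for
both signs,
\[
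\sum_{i=0,1}\rho_i\,U_{(e_i,0)}U_{K_\tau}^{-1}X^{\mp A_i}\approx x^{\mp a}.
\]
\end{lemma}

\begin{proof}
Put $V=X^{K_\tau}$ and $g=x^{-a}X^{A_0}$, and write $X^{A_1}=\mu X^{A_0}V$.
Then $\rho_0x^{e_0}\approx gV$, $\rho_1x^{-e_1}\approx\mu g$ and
$X^{\mp A_1}=\mu^{-1}V^{\mp1}X^{\mp A_0}$. So the left side is congruent to
\[
\bigl(\bar gV^{-1}-gV+(g-\bar g)V^{\mp1}\bigr)(V^{-1}-V)^{-1}X^{\mp A_0}.
\]
This is $gX^{-A_0}=x^{-a}$ for the upper sign, and $\bar gX^{A_0}=x^a$ for
the lower sign.
\end{proof}

\subsection{One tree}

\begin{lemma}\label{branch}
For each branch of type $(\tau,\Delta,e)$ there is a power $\rho$ of
$\theta$ with $\rho h\approx x^{\Delta e}X^{-\Delta K_\tau}$. Summing over
all branches of this type,
\[
\sum\rho H\approx U_{(e,0)}U_{K_\tau}^{-1}.
\]
\end{lemma}

\begin{proof}
Negating $\Delta$ negates every sign in a branch, which fixes $H$ and
replaces $h$ by $\bar h$. So we may take $\Delta=-1$. We use induction on
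$\tau$. Write $H=\hat HU_{K_\sigma}U_{K_\tau}^{-1}$ and
$h=\hat hX^{-K_\sigma}X^{K_\tau}$, where $(\tau,\sigma,-1)$ is the first
triple. We must find constants $\rho$ with
\[
\rho\,\hat hX^{-K_\sigma}\approx x^{-e},\qquad
\sum\rho\,\hat HU_{K_\sigma}\approx U_{(e,0)}.
\]
In case (i) of Section~\ref{TreeSec} we have $\hat H=\hat h=1$ and
$\kappa_\sigma=e$, so this is immediate. In case (ii), apply
Lemma~\ref{node} with $A_0=K_i$, $A_1=K_{i+1}$ and $a=e$. Subtracting its
two instances gives
\[
\sum_{k=0,1}\rho_k\,U_{(e_k,0)}U_{K_{\tau'}}^{-1}U_{A_k}\approx U_{(e,0)}.
\]
When $K_\sigma=A_k$, the rest of the branch has type $(\tau',\Delta_k,e_k)$.
If $\hat\rho$ is its constant from the induction hypothesis, then
$\rho=\rho_k\hat\rho$ satisfies both requirements.
\end{proof}

From now on we restore the runs with root $0$ or $P$ that were discarded in
\eqref{runs}. The right side of Theorem~\ref{core} vanishes for them, since
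$G$ does. Write $\approx'$ for congruence modulo $\R(x-1)$.

\begin{corollary}\label{tree}
There are powers $\rho$ and $\rho'$ of $\theta$, one for each run for $s$
and for $r$ respectively, such that
\begin{align*}
\rho\,hX^{-A}&\approx x^{-s},&
 \sum_{\run^L}\rho\,HX^{\mp A}&\approx x^{\mp s},\\
\rho'X^Bh'&\approx'y^r,&
 \sum_{\run^R}\rho'X^{\pm B}H'&\approx'y^{\pm r}.
\end{align*}
\end{corollary}

\begin{proof}
The first line is immediate if $s=\xi_\ell$. Otherwise apply
Lemma~\ref{node} with $A_0=\Xi_\ell$, $A_1=\Xi_{\ell+1}$ and $a=s$, and then
apply Lemma~\ref{branch} to the two types in \eqref{runs}.

The proofs of both lemmas apply equally to the runs for $r$, once the two
coordinates of every vector are exchanged. The map
$X^{(a,b)}\mapsto X^{(b,a)}$ is an anti-automorphism of $\R$ that exchanges
them back, and it takes $\approx$ to $\approx'$. It takes the products $H$
and $\bar h$ to $H'$ and $h'$. This gives the second line.
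\end{proof}

The same exchange gives the mirror image of Lemma~\ref{branch}. For the
branches of type $(\tau,\Delta,e)$ formed from second coordinates, it reads
\begin{equation}\label{mirror}
\rho'h'\approx'X^{\Delta K_\tau}y^{-\Delta e},\qquad
\sum\rho'H'\approx'U_{K_\tau}^{-1}U_{(0,e)}.
\end{equation}

\subsection{Both trees and the extra term}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{tree} and \eqref{inv}, we have
$\rho\rho'\Phi(hX^{-A}X^Bh')=\Phi(x^{-s}y^r)$ for every pair of runs. By
\eqref{Gdef}, each of $G^\pm(A,B)$ is a sum of four terms
$X^{\pm A}fX^{\pm B}$, where $f\in\R$ does not depend on $A$ or $B$.
Corollary~\ref{tree} and Lemma~\ref{chi} therefore give, for either fixed
sign,
\begin{equation}\label{total}
\sum_{\run^L,\run^R}\frac{\Phi(H\,G^\pm(A,B)\,H')}{\Phi(hX^{-A}X^Bh')}
=\frac{\Phi\bigl(G^\pm((s,0),(0,r))\bigr)}{\Phi(x^{-s}y^r)}
=(q)_\infty\chi^{p,p'}_{r,s}.
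\end{equation}

The roots $A$ consist of one point $\Xi_\ell$ or of two consecutive ones,
and so do the roots $B$. Suppose that they are not the same two points. Then
either $A\preceq B$ for all pairs or $A\succeq B$ for all pairs. So $G=G^+$
throughout or $G=G^-$ throughout, and Theorem~\ref{core} and \eqref{total}
give $\sum F=\chi^{p,p'}_{r,s}$.

There remains the case $\xi_\ell<s<\xi_{\ell+1}$ and
$\tilde\xi_\ell<r<\tilde\xi_{\ell+1}$. Put
$\hat P=(\hat p',\hat p)=\Xi_{\ell+1}-\Xi_\ell=K_\tau$ and $V=X^{\hat P}$.
Now $G=G^+$ except at $(A,B)=(\Xi_{\ell+1},\Xi_\ell)$. At that pair,
\eqref{jump} gives $G^+-G=\theta^{-\det(A,B)}U_{\hat P}$, while
$X^{-A}X^B=\theta^{-\det(A,B)}V^{-1}$. Hence
\[
(q)_\infty\Bigl(\chi^{p,p'}_{r,s}-\sum F\Bigr)
=\sum\frac{\Phi(HU_{\hat P}H')}{\Phi(hV^{-1}h')}
=\frac{\Phi\bigl(U_{(\hat s,0)}U_{\hat P}^{-1}U_{(0,\hat p-\hat r)}\bigr)}
{\Phi\bigl(x^{-\hat s}Vy^{\hat r-\hat p}\bigr)}.
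\]
The middle sum is over left branches of type $(\tau,-1,\hat s)$ and right
branches of type $(\tau,+1,\hat p-\hat r)$, and it has been evaluated by
Lemma~\ref{branch} and \eqref{mirror}. Finally,
$y^{\pm(\hat r-\hat p)}\approx'\mu V^{\mp1}y^{\pm\hat r}$ for a single power
$\mu$ of $\theta$. So the last quotient equals
\[
\Phi\bigl(U_{(\hat s,0)}U_{\hat P}^{-1}
(V^{-1}y^{\hat r}-Vy^{-\hat r})\bigr)\big/\Phi(x^{-\hat s}y^{\hat r}).
\]
By Lemma~\ref{chi} with $\hat P$ in place of $P$, this is
$(q)_\infty\chi^{\hat p,\hat p'}_{\hat r,\hat s}$.
\end{proof}

\section{Discussion}

At $q=1$ the $U_z$ behave like sines, and $G$ has the form of the Green
function of a second-order difference operator on an interval.
Lemma~\ref{node} then recovers a solution of the homogeneous equation from
its values at two points. Interpolating $G$ in both arguments is exact
unless they lie in the same subinterval. In that case the error is the Green
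function of the subinterval. This is why the extra term is again a minimal
model character.

On the way to Theorem~\ref{main}, Welsh proves polynomial identities for the
generating functions $\chi^{p,p'}_{a,b,c}(L)$ of Forrester--Baxter paths,
and he identifies the paths counted by each fundamental form. We have
neither used nor reproved those intermediate results. Their place is taken
by the equality of the finite sums in \eqref{boslim} and \eqref{fermfin},
which is a doubly bounded identity for each individual form.

\appendix
\section{An example}

Take $(p,p')=(5,7)$ and $r=s=1$. Then $p'/p=[1,2,2]$, $t_1=0$, $t_2=2$ and
$t=3$. The vectors $K_0,K_1,K_2$ are $(1,1),(2,1),(3,2)$, and $\Xi_1=K_2$.
There is one run on each side, with root $K_2$. The branches are the single
triples $(2,0,-1)$ and $(2,1,-1)$. So $\bu^L=-\be_2$, $\bu^R=\be_1-\be_2$
and $\gamma=0$. The extra term is $\chi^{2,3}_{1,1}=1$, and
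Theorem~\ref{main} reads
\[
\chi^{5,7}_{1,1}=1+\sum_{\substack{m_1,m_2\ge0\\ \text{even}}}
\frac{q^{\frac14m_1^2+\frac14(m_1-m_2)^2+\frac12m_2}}{(q)_{m_1}}
\gs{m_2}{\tfrac{m_1-m_2}2-1}.
\]
Both sides begin $1+q^2+q^3+2q^4+2q^5+4q^6+4q^7+7q^8$. By
Theorem~\ref{core}, $(q)_\infty$ times the double sum is
\[
\Phi\bigl(U_{K_0}U_{K_2}^{-1}\,G(K_2,K_2)\,U_{K_2}^{-1}U_{K_1}\bigr)
\big/\Phi(X^{-K_0}X^{K_1}).
\]

\begin{thebibliography}{99}

\bibitem{AAB} A.~K. Agarwal, G.~E. Andrews and D.~M. Bressoud,
\emph{The Bailey lattice}, J. Indian Math. Soc. \textbf{51} (1987), 57--73.

\bibitem{BM} A.~Berkovich and B.~M. McCoy, \emph{Continued fractions and
fermionic representations for characters of $M(p,p')$ minimal models},
Lett. Math. Phys. \textbf{37} (1996), 49--66.

\bibitem{BMS} A.~Berkovich, B.~M. McCoy and A.~Schilling,
\emph{Rogers--Schur--Ramanujan type identities for the $M(p,p')$ minimal
models of conformal field theory}, Comm. Math. Phys. \textbf{191} (1998),
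325--395.

\bibitem{Bu} W.~H. Burge, \emph{Restricted partition pairs},
J. Combin. Theory Ser. A \textbf{63} (1993), 210--222.

\bibitem{DFK} P.~Di Francesco and R.~Kedem, \emph{Quantum cluster algebras
and fusion products}, Int. Math. Res. Not. (2014), 2593--2642;
arXiv:1109.6261.

\bibitem{FLPW} O.~Foda, K.~S.~M. Lee, Y.~Pugai and T.~A. Welsh,
\emph{Path generating transforms}, Contemp. Math. \textbf{254} (2000),
157--186; arXiv:math/9810043.

\bibitem{FLW} O.~Foda, K.~S.~M. Lee and T.~A. Welsh, \emph{A Burge tree of
Virasoro-type polynomial identities}, Int. J. Mod. Phys. A \textbf{13}
(1998), 4967--5012; arXiv:q-alg/9710025.

\bibitem{FW} O.~Foda and T.~A. Welsh, \emph{On the combinatorics of
Forrester--Baxter models}, in Physical Combinatorics, Progr. Math.
\textbf{191}, Birkh\"auser, 2000, 49--103.

\bibitem{GR} G.~Gasper and M.~Rahman, \emph{Basic Hypergeometric Series},
Cambridge University Press, 1990.

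\bibitem{KKMM} R.~Kedem, T.~R. Klassen, B.~M. McCoy and E.~Melzer,
\emph{Fermionic sum representations for conformal field theory characters},
Phys. Lett. B \textbf{307} (1993), 68--76.

\bibitem{RC} A.~Rocha-Caridi, \emph{Vacuum vector representations of the
Virasoro algebra}, in Vertex Operators in Mathematics and Physics,
Springer, 1985, 451--473.

\bibitem{SW} A.~Schilling and S.~O. Warnaar, \emph{A generalization of the
$q$-Saalsch\"utz sum and the Burge transform}, in Physical Combinatorics,
Progr. Math. \textbf{191}, Birkh\"auser, 2000, 163--183;
arXiv:math/9909044.

\bibitem{Wa} S.~O. Warnaar, \emph{The generalized Borwein conjecture. I.
The Burge transform}, Contemp. Math. \textbf{291} (2001), 243--267;
arXiv:math/0011220.

\bibitem{W} T.~A. Welsh, \emph{Fermionic expressions for minimal model
Virasoro characters}, Mem. Amer. Math. Soc. \textbf{175} (2005), no.~827;
arXiv:math/0212154.

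\end{thebibliography}

\end{document}
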